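\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}

\title{Linear Stability of Yang-Type Monopoles In All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze black holes carrying a Yang-type monopole in $D\ge5$ dimensions under all coupled perturbations of the metric and the $SO(D-2)$ gauge field. They are linearly stable in $D=6$ for every cosmological constant, and in $D\ge7$ for $\Lambda\le0$. In $D\ge7$ with $\Lambda>0$ we find a dipole instability, and in $D=5$ only the spherical gauge mode can grow. The same argument proves the stability of Schwarzschild--(anti-)de Sitter black holes against scalar type perturbations in every dimension.
\end{abstract}

\section{Introductions}

Gibbons and Townsend \cite{GT} coupled Yang's monopole \cite{Yang} and its $SO(D-2)$ analogues to gravity, and obtained explicit black holes for any $\Lambda$. Zeng, Xu and Gao \cite{ZXG} studied tensor type perturbations of the metric with the gauge field held fixed, and concluded that a horizon guarantees stability. Such a perturbation is a source for the gauge field, however, so even this sector needs a coupled treatment. The other results known to us concern a test scalar field \cite{GM} and the spherical gauge mode in $D=5$. Okuyama and Maeda \cite{OM} derived the equation of that mode and showed that it is stable for sufficiently massive holes with $\Lambda<0$. Brzo et al.\ \cite{BAPS} recently found an infinite tower of growing solutions at $\Lambda=0$. We know of no treatment of the coupled non-spherical perturbations.

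Here we treat all perturbations, and extremal holes are included. Let $r_h$ be the radius of the event horizon. With stability defined as in section 2, we prove the following.
\begin{enumerate}
\item[(a)] In $D=6$ every such black hole is stable, for every $\Lambda$. This holds both for the group $SO(4)$ and for Yang's original $SU(2)$ monopole.
\item[(b)] In $D\ge7$ every such black hole with $\Lambda\le0$ is stable. For $\Lambda>0$ all sectors are stable except possibly the scalar dipole. The dipole is unstable if $s_h+s_c<D-6$ and stable if $2s_h\ge D-6$, where $s_h,s_c$ are the horizon quantities in eq.~\eqref{shsc}.
\item[(c)] In $D=5$ all sectors are stable except possibly the spherical gauge mode. The hole is unstable if $-\Lambda r_h^2\le3/4$, and stable against all perturbations if $-\Lambda r_h^2\ge12$.
\end{enumerate}
Our estimate for the scalar sector survives when the monopole is removed. It then settles the two neutral spherical cases left open by Kodama and Ishibashi \cite[Table 1]{KI}, namely $\Lambda>0$, $D\ge7$ and $\Lambda<0$, $D\ge5$. For these we are aware only of numerical evidence in a finite range of dimensions \cite{KZ}.

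We use Moncrief's reduction of the quadratic action \cite{Mon} in Bartnik's quasi-spherical gauge \cite{Bar}, and the $S$-deformation method of \cite{IK,KI}. The relation between stability and the second variation of the energy is developed in general in \cite{HW}. The main new step is the sum of squares \eqref{sos}.

\section{General Formalisms}

Put $n=D-2\ge3$. The action is
\begin{equation}
S=\int d^Dx\sqrt{-g}\,\big(R-2\Lambda-2q|F|^2\big),\qquad
|F|^2=\sum_{\mu<\nu}\langle F_{\mu\nu},F^{\mu\nu}\rangle ,
\end{equation}
where $q>0$ and $\langle X,X\rangle=\sum_{k<l}(X^{kl})^2$ on $so(n)$. Let $\sigma$ be the metric of the unit sphere $S^n$. The monopole is the Levi-Civita connection $A$ of $\sigma$, so adjoint indices are tangent indices and $\nabla F=0$. The solution is \cite{GT,ZXG,OM}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\sigma,\qquad
F_{ij}{}^{kl}=\delta_i^k\delta_j^l-\delta_i^l\delta_j^k,
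\end{equation}
\begin{equation}
f=\begin{cases}
1-\dfrac{\mu}{r^2}-\dfrac{2q\ln r}{r^2}-\dfrac{\Lambda r^2}{6},& n=3,\\[8pt]
1-\dfrac{\mu}{r^{n-1}}-\dfrac{(n-1)q}{(n-3)r^2}-\dfrac{2\Lambda r^2}{n(n+1)},& n\ge4 .
\end{cases}
\end{equation}
In the notation of \cite{ZXG}, $q=\kappa^2/4g_{YM}^2$. We work in the exterior $r_h<r<r_c$, where $f>0$, $r_h>0$ and $f(r_h)=0$. For $\Lambda>0$, $r_c$ is the cosmological horizon. Otherwise $r_c=\infty$. Define
\begin{equation}
v=\tfrac12rf',\qquad Z=\frac{2(n-1)q}{r^2},\qquad W=1-f+v .
\end{equation}
The background satisfies
\begin{equation}\label{bg}
2v+(n-1)f=n-1-\frac Z2-\frac{2\Lambda r^2}{n},\qquad rW'=Z-(n-1)W .
\end{equation}
So $r^{n-1}W$ is non-decreasing. Since $W(r_h)\ge1$, we have $W>0$ throughout the exterior.

Make a space-time split with lapse $N$, shift $N^a$ and spatial metric
\begin{equation}
\mathsf g=u^2dr^2+\gamma_{ij}(dx^i+\beta^idr)(dx^j+\beta^jdr).
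\end{equation}
The spheres have second fundamental form $k=(\gamma'-\mathcal L_\beta\gamma)/2u$, with trace $\theta$ and traceless part $k^\circ$, and
\begin{equation}\label{gauss}
R(\mathsf g)=R(\gamma)-|k|^2-\theta^2-\frac2u(\partial_r-\beta^i\partial_i)\theta-\frac2u\Delta_\gamma u .
\end{equation}
The magnetic energy density is
\[
|F|_{\mathsf g}^2=|F_T|_\gamma^2+u^{-2}|F_{ri}-\beta^jF_{ji}|^2_\gamma ,
\]
where $F_T$ is the part of $F$ tangent to the spheres.

The extrinsic curvature $\Theta=(\dot{\mathsf g}-\mathcal L_{\vec N}\mathsf g)/2N$ and the electric field $\mathcal E_a=(F_{ta}-N^bF_{ba})/N$ vanish in the background. Hence the quadratic Lagrangian is $T-Q$, plus $\delta N$ times the linearization of the constraint
\begin{equation}\label{ham}
R(\mathsf g)=2\Lambda+2q|F|^2_{\mathsf g}.
\end{equation}
Here
\begin{equation}\label{T}
T=\int N\sqrt{\mathsf g}\,\big(|\Theta|^2-(\operatorname{tr}\Theta)^2+2q|\mathcal E|^2\big),
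\end{equation}
and $Q$ is the second order part of $I=-\int N\sqrt{\mathsf g}\,(R(\mathsf g)-2\Lambda-2q|F|^2_{\mathsf g})$, with $N=\sqrt f$ held fixed. Inserting \eqref{gauss} and integrating by parts gives
\begin{equation}\label{I}
I=\int dr\int dV_\gamma\Big\{Nu\Big[-R(\gamma)+|k^\circ|^2-\frac{n-1}{n}\theta^2+2\Lambda+2q|F|^2_{\mathsf g}\Big]-2N'\theta\Big\}.
\end{equation}
The background is a critical point, so $Q$ does not depend on how the fields are parametrized at second order.

The group $O(n+1)$ preserves the background, and inequivalent representations decouple. We call a perturbation \emph{scalar type} if it transforms like a spherical harmonic $\mathbb S$, where
\[
-\Delta\mathbb S=\lambda\mathbb S,\qquad \lambda=l(l+n-1),\qquad \textstyle\int\mathbb S^2=1 .
\]
Everything in the orthogonal complement is called \emph{non-scalar type}. Under $O(n)$ the harmonics branch into traceless symmetric tensors. The space $\wedge^2\mathbb R^n$ contains none of these, and $\mathbb R^n\otimes\wedge^2\mathbb R^n$ contains only $\mathbb R^n$, once. By Frobenius reciprocity, a scalar type perturbation $a=\delta A$ therefore has the form
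\begin{equation}\label{scalarA}
a_t=a_r=0,\qquad a_i=\xi^jF_{ji},\qquad \xi\propto\nabla\mathbb S .
\end{equation}

In every sector we shall bring $T$ to a positive weighted $L^2$ norm of the velocities. The equations then read $\ddot\Psi=-\mathcal A\Psi$, where $\mathcal A$ is the symmetric operator with quadratic form $Q$. As in \cite{IK,KI}, we start from functions of compact support in $r$ and take the Friedrichs extension. For $\Lambda\ge0$ both ends lie at infinite tortoise distance, and for $\Lambda<0$ this choice is a reflecting boundary condition.

A sector is \emph{stable} if $Q\ge0$. Then $\mathcal A\ge0$, and no mode grows exponentially. It is \emph{unstable} if $Q$ takes a negative value. In the unstable cases below, $\mathcal A$ is a one-dimensional Schr\"odinger operator with essential spectrum $[0,\infty)$, so it has a normalizable growing mode. Trial functions may tend to a constant at a horizon, since cutting them off over a tortoise interval of length $\ell$ costs $O(1/\ell)$.

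\section{Stability Against Perturbations of Non-Scalar Type}

For these perturbations $\delta N=\delta u=0$ and $\dv\beta=0$, and we may write $\gamma=r^2\sigma e^h$ with $\operatorname{tr}h=0$. The linearized constraint \eqref{ham} holds identically. By integrating in time we can reach the gauge $N^a=0$, $a_t=0$. With $\|\cdot\|$ the $L^2$ norm on the unit sphere, \eqref{T} becomes
\begin{equation}
T=\int r^n\Big\{\frac{\|\dot h\|^2}{4f}+\frac{r^2}{2}\|\dot\beta\|^2+\frac{2q}{r^2f}\|\dot a\|^2+2q\|\dot a_r\|^2\Big\}dr ,
\end{equation}
where $a$ now denotes the angular components. The volume form of $\gamma$ and the mean curvature $\theta$ are unchanged, so \eqref{I} gives
\begin{multline}\label{Qns}
Q=\int r^{n-2}\Big\{fr^2\big\|\tfrac12h'_{ij}-\nabla_{(i}\beta_{j)}\big\|^2
+2qf\big\|a_i'-\nabla_ia_r-\beta^jF_{ji}\big\|^2\\
+G(h)+\frac{2q}{r^2}E(h,a)\Big\}dr .
\end{multline}
Here $G$ and $E$ are the second order parts of $-\int R$ and $\int|F_T|^2$ for the metric $\sigma e^h$ on $S^n$. The momentum and Gauss constraints only restrict the initial data, and we shall not need them.

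Both functionals are stationary at the background when the volume form is fixed. So $G$ and $E$ are invariant under linearized gauge transformations and volume preserving diffeomorphisms. To find their signs, we may therefore take $h$ transverse and traceless (TT) and $\nabla^ia_i=0$. The TT harmonics obey $\nabla^*\nabla h=(\lambda-2)h$ with $l\ge2$. On them the standard second variation of the Einstein--Hilbert action is
\begin{equation}\label{G}
G=\tfrac14\big(\|\nabla h\|^2+2\|h\|^2\big)=\tfrac14\lambda\|h\|^2 .
\end{equation}

At fixed metric, the second order part of $\int|F_T|^2$ is $\langle a,\mathcal Ja\rangle$, where \cite{BL}
\[
\mathcal J=\nabla^*\nabla+(n-1)+2\mathcal F,\qquad (\mathcal Fa)_i=\sum_j[F_{ji},a_j].
\]
On a homogeneous bundle over $S^n$, $\nabla^*\nabla$ equals the Casimir operator $\mathcal C$ of $SO(n+1)$ minus that of $SO(n)$ on the fibre. On $\mathbb R^n\otimes\wedge^2\mathbb R^n$ the latter is $(n-1)+2(n-2)+2\mathcal F$. Hence
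\begin{equation}\label{J}
\mathcal J=\mathcal C-2(n-2),\qquad \mathcal C=\sum_il_i(l_i+n+1-2i)
\end{equation}
on the representation with highest weight $(l_1,l_2,\dots)$. This Casimir form is known from the study of canonical connections and of Kaluza--Klein vacua \cite{Cas}.

The weights are integers, so $\mathcal C\ge2(n-1)$ except on the trivial and the vector representation. Frobenius reciprocity locates these two exceptions.
\begin{itemize}
\item The trivial representation occurs only for $n=3$, as $a_i{}^{kl}\propto\epsilon_i{}^{kl}$. It has $\mathcal J=-2$. We call it the \emph{spherical mode}.
\item The vector representation has $\mathcal J=4-n$. For $n\ge5$ it occurs exactly once, and this copy is the scalar type dipole \eqref{scalarA}.
\end{itemize}
So $\mathcal J\ge0$ on all non-scalar perturbations other than the spherical mode of $n=3$.

Now include $h$. In a frame where $h$ has eigenvalues $h_i$,
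\[
|F_T|^2=\sum_{i<j}e^{-h_i-h_j}\langle F_{ij},F_{ij}\rangle .
\]
The term quadratic in $h$ is $\frac12(n-2)|h|^2$, and the mixed term is $-2h_i^k(\nabla_ka_j-\nabla_ja_k)^{ij}$. After an integration by parts,
\begin{equation}\label{E}
E=\langle a,\mathcal Ja\rangle-2\langle C(h),a\rangle+\frac{n-2}{2}\|h\|^2,\qquad
C(h)_k{}^{ij}=\nabla^jh^i_k-\nabla^ih^j_k .
\end{equation}
Commuting derivatives gives
\[
\|C(h)\|^2=\|\nabla h\|^2+n\|h\|^2=(\lambda+n-2)\|h\|^2 .
\]
This does not vanish, which is why the gauge field cannot be held fixed. The field $C(h)$ lies in the same representation as $h$, on which $\mathcal C=\lambda+2n-2$ and $\mathcal J=\lambda+2$. Minimizing over $a$, we obtain
\begin{equation}\label{Emin}
E\ge\Big[\frac{n-2}{2}-\frac{\lambda+n-2}{\lambda+2}\Big]\|h\|^2=\frac{(n-4)\lambda}{2(\lambda+2)}\|h\|^2 .
\end{equation}

For $n\ge4$ every term of \eqref{Qns} is thus non-negative. \emph{In $D\ge6$ all non-scalar sectors are stable, for every $\Lambda$.} For $n=3$ the same holds except in the spherical mode and in the representations containing TT tensors. We return to these in section 5.

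\section{Stability Against Perturbations of Scalar Type}

For $l=0$ the gauge field is unperturbed, and by Birkhoff's theorem only $\mu$ can change. For $l\ge1$ we use spatial diffeomorphisms to set $\gamma=r^2\sigma$, and a change of time slicing to set $N^i=0$. These conditions are reached algebraically, so they may be imposed in the action. The remaining fields are $\delta N$ and the functions $w,z,p,V$ of $(t,r)$ defined by
\begin{equation}
u=\frac{e^{w\mathbb S/n}}{\sqrt f},\qquad r\dv\beta=z\,\mathbb S,\qquad \dv\xi=p\,\mathbb S,\qquad N^r=rfV\,\mathbb S,
\end{equation}
where $\beta$ and $\xi$ are gradients. We abbreviate
\begin{equation}
y=w+z,\qquad \nu=\frac\lambda n,\qquad b=(n-1)(\nu-1),\qquad c=b+Z,\qquad H=\nu-1+W .
\end{equation}
Then $c>0$ and $H>0$, and \eqref{bg} gives
\begin{equation}\label{Hid}
H=\nu-f+v,\qquad rH'=c-(n-1)H,\qquad rv'=2v+c-(n-1)H .
\end{equation}

First we compute the constraint and the two energies. The mean curvature is
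\[
\theta=\frac{n\sqrt f}{r}\,e^{-w\mathbb S/n}\Big(1-\frac{z\mathbb S}{n}\Big).
\]
On the unit sphere we have
\[
\delta|F_T|^2=2(n-1)p\,\mathbb S,\qquad \|a\|^2=\frac{(n-1)p^2}{\lambda},\qquad
r^2\big\|(\nabla_i\beta_j)^\circ\big\|^2=\frac{bz^2}{\lambda},
\]
and $\mathcal J=\lambda-2n+4$ by \eqref{J}. With \eqref{gauss}, the linearized constraint \eqref{ham} is
\begin{equation}\label{con}
fry'+(v+nf)y+Hw=Zp .
\end{equation}
Expanding \eqref{I}, and using \eqref{bg} in the coefficient of $w^2$, we find
\begin{multline}\label{Q0}
\lambda Q=\int r^{n-2}\Big\{bfz^2-(n-1)\nu fy^2-2\nu vwy+2\nu Zpw\\
+Zf(rp'-z)^2+(\lambda-2n+4)Zp^2\Big\}dr .
\end{multline}

The radial, mixed and angular orthonormal components of $N\Theta$ are
\[
\Big(\frac{\dot w}{n}-\sqrt f\,(r\sqrt fV)'\Big)\mathbb S,\qquad
\frac{\sqrt f}{2}\big(r\dot\beta-V\nabla\mathbb S\big),\qquad -fV\mathbb S\,\delta_{ij}.
\]
Dropping the total derivative $-n(r^{n+1}fV^2)'$ from \eqref{T}, we get
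\[
T=\int r^n\Big\{\frac{(\dot z+\lambda V)^2}{2\lambda}+2V\dot w+\frac{Z\dot p^2}{\lambda f}\Big\}dr .
\]
The field $V$ is algebraic, with $\dot z+\lambda V=-2\dot w$. Eliminating it leaves
\begin{equation}\label{T0}
\lambda T=\int r^n\big(-2\dot w\dot y+Z\dot p^2/f\big)\,dr .
\end{equation}

Second, we solve the constraint. Define the master fields $K,P$ and two combinations of them by
\begin{equation}
K=\frac{fy}{H},\qquad P=p-K,\qquad x=ZP-bK,\qquad j=\frac xH .
\end{equation}
Since $H>0$, eq.~\eqref{con} determines $w$, and the equation of $w$ determines $\delta N$. Using \eqref{Hid},
\begin{equation}\label{sol}
w=j-rK'-K+\frac{vK}{f},\qquad z=rK'-j+\frac{\nu K}{f},\qquad rp'-z=rP'+j-\frac{\nu K}{f}.
\end{equation}
These give $-2wy+Zp^2/f=(bK^2+ZP^2)/f+r^{-n}(r^{n+1}HK^2/f)'$. Applied to the time derivatives, this identity turns \eqref{T0} into
\begin{equation}\label{T1}
\lambda T=\int\frac{r^n}{f}\big(b\dot K^2+Z\dot P^2\big)\,dr .
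\end{equation}

Now insert \eqref{sol} in \eqref{Q0}. Apart from $bf(rK'-j)^2+Zf(rP'+j)^2$, the braces contain
\begin{multline*}
2\nu K\big[b(rK'-j)-Z(rP'+j)\big]+\nu\big[\nu c-(n-1)H^2\big]\frac{K^2}{f}\\
+2\nu w\Big(Zp-\frac{vHK}{f}\Big)+(\lambda-2n+4)Zp^2 .
\end{multline*}
The terms with derivatives add up to $\nu[(b-Z+vH/f)\,r(K^2)'-2Zr(KP)']$. Integrate them by parts using \eqref{Hid}. The terms in $K^2/f^2$ cancel, and those in $K^2/f$ combine to $\nu c(\nu+v-H)K^2/f=\nu cK^2$. What remains is
\[
2\nu Hj^2-(n-2)\nu bK^2+(n-4)\nu Z(p^2-P^2)+(\lambda-2n+4)Zp^2 .
\]
Therefore
\begin{multline}\label{Q1}
\lambda Q=\int r^{n-2}\Big\{bf(rK'-j)^2+Zf(rP'+j)^2+2\nu Hj^2\\
-(n-2)\nu bK^2-(n-4)\nu ZP^2+2(n-2)(\nu-1)Zp^2\Big\}dr .
\end{multline}

There are two checks on \eqref{T1} and \eqref{Q1}. For $l=1$ we have $b=0$ and $K$ drops out. This is required by the residual gauge freedom along conformal Killing fields, which shifts $K$ and leaves $P$ fixed. For $q=0$ the field $P$ is absent, and $r^{n/2}K$ obeys a Schr\"odinger equation with potential
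\[
f\Big[\frac{fS^2}{r^2}-\Big(\frac{fS}{r}\Big)'+\frac{\nu}{r^2}\Big(\frac{2b}{H}-n+2\Big)\Big],\qquad S=\frac bH-\frac n2 .
\]
For $n=2$, $\Lambda=0$ this is Zerilli's potential. For general $n$ and $\Lambda=0$, the deformation by $f(S+l)/r$ reproduces eq.~(40) of \cite{KI}.

Third, we determine the sign of \eqref{Q1}. For any $X_1,X_2$,
\[
c\,(bX_1^2+ZX_2^2)=(ZX_2-bX_1)^2+bZ(X_1+X_2)^2 .
\]
Apply this to the pairs $(K,P)$ and $(rK'-j,\,rP'+j)$. With $\mathcal D=rx'+2ZP+cx/H$, the braces in \eqref{Q1} become
\begin{equation}\label{Q2}
\frac fc\mathcal D^2+\frac{bZ}{c}fr^2p'^2+\Big(\frac{2}{H}-\frac{n-2}{c}\Big)\nu x^2+2\nu ZP^2
+(n-2)Z\Big[2(\nu-1)-\frac{\nu b}{c}\Big]p^2 .
\end{equation}
The last bracket vanishes for $l=1$. For $l\ge2$ it is at least $\nu-2>0$. Only the coefficient of $x^2$ can be negative, so we deform in the direction of $x$ alone. Set
\begin{equation}
\Gamma=(n+1)f+2H,\qquad \varphi=\frac{(n+1)f}{\Gamma}\in(0,1),
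\end{equation}
and add to \eqref{Q2} the total derivative
\[
r^{2-n}\Big(\frac{\nu r^{n-1}\varphi x^2}{c}\Big)'
=\frac\nu c\Big\{\Big[(n-1)\varphi+r\varphi'+\frac{2Z\varphi}{c}\Big]x^2+2\varphi x\Big(\mathcal D-2ZP-\frac{cx}{H}\Big)\Big\}.
\]
Completing the squares in $\mathcal D$ and $P$ gives
\begin{multline}\label{sos}
\lambda Q=\int r^{n-2}\Big\{\frac fc\Big(\mathcal D+\frac{\nu\varphi x}{f}\Big)^2+\frac{bZ}{c}fr^2p'^2+2\nu Z\Big(P-\frac{\varphi x}{c}\Big)^2\\
+(n-2)Z\Big[2(\nu-1)-\frac{\nu b}{c}\Big]p^2+\frac\nu c\Big[\frac{2Z\varphi(1-\varphi)}{c}+\frac\Pi\Gamma\Big]x^2\Big\}dr ,
\end{multline}
where
\[
\frac\Pi\Gamma=(n-1)\varphi+r\varphi'-\frac{\nu\varphi^2}{f}+\frac{2c(1-\varphi)}{H}-(n-2).
\]

It remains to show that $\Pi>0$. From \eqref{Hid} and the definitions,
\[
(n-1)f+2v=\Gamma-2\nu,\qquad r\Gamma'=2\Gamma+2c-2(n+1)\nu,\qquad 1-\varphi=\frac{2H}{\Gamma}.
\]
Hence $\Pi=3\Gamma+4c-2(n+1)\nu-\varphi\,[2\Gamma+2c-(n+1)\nu]$, that is,
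\begin{equation}\label{Pi}
\Pi=(B-\Gamma)+(1-\varphi)B,\qquad B=2\Gamma+2c-(n+1)\nu .
\end{equation}
In terms of $\Xi=(n+1)f+2W>0$ we have $\Gamma=\Xi+2(\nu-1)$, and
\begin{equation}\label{B}
B=2\Xi+2Z+(n+1)(\nu-2),\qquad B-\Gamma=\Xi+2Z+(n-1)\nu-2n .
\end{equation}
If $l\ge2$, then $\nu\ge2+2/n$ and $H>1$. It follows that
\[
B-\Gamma>-\frac2n,\qquad B>\Xi+2,\qquad 1-\varphi=\frac{2H}{(n+1)f+2H}>\frac{2}{\Xi+2}.
\]
So $\Pi>2-2/n>0$, and every term of \eqref{sos} is non-negative. \emph{All scalar sectors with $l\ge2$ are stable, in every dimension and for every $\Lambda$.}

This estimate used only $f>0$, $W>0$ and $Z\ge0$. It therefore holds for $q=0$, where $c=b>0$. \emph{Schwarzschild--de Sitter and Schwarzschild--anti-de Sitter black holes are stable against scalar type perturbations in every dimension.} Their vector and tensor sectors were already known to be stable \cite{KI}.

Finally consider the dipole, $l=1$. Here $\nu=1$, and \eqref{bg} gives $\Xi=n+1-Z/2-2\Lambda r^2/n$. By \eqref{B},
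\[
B-\Gamma=\frac{3Z}{2}-\frac{2\Lambda r^2}{n}.
\]
For $\Lambda\le0$ we get $B>\Gamma>0$, hence $\Pi>0$. \emph{The dipole is stable whenever $\Lambda\le0$.}

For $\Lambda>0$ put $M=r^{n-1}W$, $\Phi=MP$ and $s=Z/W$. From \eqref{bg},
\begin{equation}\label{sid}
rM'=sM,\qquad rs'=s(n-3-s),\qquad (n-3-s)M=\text{const}.
\end{equation}
Eq.~\eqref{Q1} reduces to
\begin{equation}\label{dip}
nQ=\int_{r_h}^{r_c}\frac{s}{M}\Big\{fr^2\Phi'^2+(2s+4-n)\Phi^2\Big\}\frac{dr}{r}.
\end{equation}
For $n=3,4$ this is non-negative. For $n\ge5$, let $\kappa_h$ and $\kappa_c$ be the values of $|f'|/2$ at the two horizons. The values of $s$ there are
\begin{equation}\label{shsc}
s_h=\frac{2(n-1)q}{r_h^2(1+\kappa_hr_h)},\qquad s_c=\frac{2(n-1)q}{r_c^2(1-\kappa_cr_c)} .
\end{equation}
By \eqref{sid}, $s\ge\min(s_h,n-3)$ in the exterior. So the dipole is stable if $2s_h\ge n-4$.

Suppose instead that $s_h+s_c<n-4$. Then $s_h<n-3$, and $s_c>s_h$ by \eqref{sid}. For the trial function $\Phi=1$ the integrand of \eqref{dip} is a total derivative, and
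\begin{equation}
nQ=-\Big[\frac{1+s}{M}\Big]_{r_h}^{r_c}=\frac{(s_c-s_h)(s_h+s_c-n+4)}{(n-3-s_h)\,M(r_h)}<0 .
\end{equation}
Since $P$ is gauge invariant, the resulting growing mode is physical. Such holes exist. Fix $\mu$ and $\Lambda$ so that the $q=0$ solution has two simple horizons. Then $s_h,s_c\to0$ as $q\to0$, so the hole is unstable for all sufficiently small $q>0$. Together with section 3, this proves (b), and (a) for the group $SO(4)$.

Yang's $SU(2)$ monopole keeps one chiral half $F^+$ of the $SO(4)$ field, and gives the same metric when its coupling is $2q$. The perturbations now decouple under $SO(5)$, and the scalar type ones are still \eqref{scalarA}, with $F^+$ in place of $F$. We have
\[
\langle F^+_{ij},F^+_{kl}\rangle=\tfrac12(\sigma_{ik}\sigma_{jl}-\sigma_{il}\sigma_{jk}+\epsilon_{ijkl}),
\]
and $\epsilon$ drops out of every contraction used in this section. The operator \eqref{J} preserves chirality. So the scalar sector is unchanged. In the non-scalar sector $E\ge0$, because the instanton bound on $\int|F_T|^2$ holds for every metric on $S^4$ and is saturated by the background. This completes (a).

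\section{Five-Dimensional Yang-Type Monopoles}

For $n=3$ two sectors remain. Put $\rho=r^2/r_h^2$, $Z_h=4q/r_h^2$ and $L=-2\Lambda r_h^2/3$. Then $Z=Z_h/\rho$ and
\begin{equation}\label{f5}
\rho f=\Big(1-\frac{Z_h}{4}+\frac L2\Big)(\rho-1)+\frac{Z_h}{4}(\rho-1-\ln\rho)+\frac L4(\rho-1)^2 .
\end{equation}
The condition $f'(r_h)\ge0$ says that the first coefficient is non-negative. Also $\rho-1-\ln\rho\ge(\rho-1)^2/2\rho$ for $\rho\ge1$. Hence
\begin{equation}\label{flow}
2L\ge Z_h-4,\qquad f\ge\frac{(\rho-1)^2}{8\rho}(Z+2L).
\end{equation}
We shall use a Hardy inequality. For compactly supported $\chi$, any smooth $\eta$ and any exponent $e$, expanding $\int r^ef(r\chi'+\eta\chi/f)^2dr\ge0$ gives
\begin{equation}\label{hardy}
\int r^efr^2\chi'^2\,dr\ge\int r^e\big[(e+1)\eta+U\big]\chi^2\,dr,\qquad U=r\eta'-\frac{\eta^2}{f}.
\end{equation}

First consider the tensor sector, where the bound \eqref{Emin} is negative. Its representations have highest weights $(l,\pm2)$ and contain only $SO(3)$ spins $\ge2$. So $\beta=a_r=0$, the tensor $h$ is TT, and $a$ lies in the image of $C$. For a unit TT harmonic $\mathbb T$, let $h$ and $\alpha$ be the amplitudes of $\mathbb T$ and $C(\mathbb T)/\|C(\mathbb T)\|$. Eqs.~\eqref{Qns}, \eqref{G} and \eqref{E} give
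\begin{equation}
4Q=\int r\Big\{fr^2h'^2+2Zfr^2\alpha'^2+\psi^{\mathsf T}\mathcal M\psi\Big\}dr,\qquad
\psi=\begin{pmatrix}h\\ \sqrt{2Z}\,\alpha\end{pmatrix},
\end{equation}
\[
\mathcal M=\begin{pmatrix}\lambda+Z&-\sqrt{2Z(\lambda+1)}\\-\sqrt{2Z(\lambda+1)}&\lambda+2\end{pmatrix},\qquad\lambda\ge8 .
\]
The diagonal entries are positive, and
\[
\det\mathcal M=\lambda(\lambda+2-Z),\qquad
\det\Big(\mathcal M+\frac Z8\Big)=\Big(\lambda-\frac{3Z}{8}\Big)^2+2\lambda+\frac Z4 .
\]
So $\mathcal M\ge0$ where $Z\le10$, and $\mathcal M+Z/8>0$ everywhere. If $Z_h\le10$, we are done.

If $Z_h>10$, choose $\eta=\frac18Z_h(1-1/\rho)\ge0$. Apply \eqref{hardy} to $h$ with $e=1$ and to $\alpha$ with $e=-1$. This gives $4Q\ge\int r\,\psi^{\mathsf T}(\mathcal M+U)\psi\,dr$. We have $r\eta'=Z/4$, so by \eqref{flow}
\[
U\ge\frac Z8\Big(2-\frac{Z_h}{Z_h-4+Z}\Big).
\]
The right side is positive everywhere, and it is at least $Z/8$ where $Z\ge4$. Hence $\mathcal M+U\ge0$. \emph{The tensor sector is stable for every five-dimensional hole.}

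Second, consider the spherical mode $a_i{}^{kl}\propto\chi(t,r)\,\epsilon_i{}^{kl}$. It does not couple to the metric. Since $\mathcal J=-2$,
\begin{equation}\label{sph}
Q\propto\int\big(fr^2\chi'^2-2\chi^2\big)\frac{dr}{r},
\end{equation}
in agreement with \cite{OM}. For $\Lambda>0$ the trial function $\chi=1$ makes this negative. For $\Lambda\le0$ take $\chi=1/\rho$, which is admissible because $f\chi^2\to0$ at infinity. By \eqref{f5}, $f<1-1/\rho+\frac14L(\rho-1/\rho)$, and so
\[
Q\propto\int_1^\infty(4f-2)\frac{d\rho}{\rho^3}<\frac{2L-1}{3}.
\]
The hole is therefore unstable if $L\le1/2$, that is, if $-\Lambda r_h^2\le3/4$.

Conversely, let $L\ge8$. Since $(\rho-1)^2/\rho\ge\ln^2\rho$, eq.~\eqref{flow} gives $f\ge2\ln^2\rho$. With $\eta=2\ln\rho$ we get $U=4-4\ln^2\rho/f\ge2$. Then \eqref{hardy} with $e=-1$ shows that \eqref{sph} is non-negative. The hole is therefore stable if $-\Lambda r_h^2\ge12$, which proves (c). At fixed $q$ and $r_h$, the function $f$ increases with $L$, so stability can set in only once as $-\Lambda$ grows.

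\section{Summaries}

In section 3 we showed that all non-scalar perturbations of Yang-type monopole black holes are stable in $D\ge6$. In section 4 we reduced the scalar perturbations to two master fields and wrote their energy as a sum of squares. This proved complete linear stability in $D=6$, and in $D\ge7$ for $\Lambda\le0$. It also gave the scalar stability of Schwarzschild--(anti-)de Sitter black holes in all dimensions. In section 5 we showed that the spherical mode is the only possible instability in $D=5$. The conclusion of \cite{ZXG} that a horizon ensures stability is thus correct for the coupled tensor sector. For general perturbations it fails in $D=5$, and in $D\ge7$ with $\Lambda>0$.

In these two exceptional cases, stability is equivalent to the non-negativity of the single one-dimensional form \eqref{sph} or \eqref{dip}. We have bounded the thresholds from both sides, but have not found them in closed form. Our results exclude exponential growth. They do not address decay, nonlinear evolution, other boundary conditions for $\Lambda<0$, or the extra modes that appear when the monopole is embedded in a larger gauge group.

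\begin{thebibliography}{99}
\bibitem{GT} G.~W.~Gibbons and P.~K.~Townsend, \emph{Self-gravitating Yang monopoles in all dimensions}, hep-th/0604024.
\bibitem{Yang} C.~N.~Yang, J.\ Math.\ Phys.\ \textbf{19} (1978) 320.
\bibitem{ZXG} D.-f.~Zeng, W.-s.~Xu and Y.-h.~Gao, \emph{Yang-type monopoles in 5 dimensional curved space-time}, hep-th/0605077.
\bibitem{GM} Y.~Guo and Y.-G.~Miao, \emph{Scalar quasinormal modes of black holes in Einstein-Yang-Mills gravity}, arXiv:2005.07524.
\bibitem{OM} N.~Okuyama and K.~Maeda, Phys.\ Rev.\ D \textbf{67} (2003) 104012, gr-qc/0212022.
\bibitem{BAPS} A.~B.~Brzo, P.~A.~Abdoul, B.~Pourhassan and \.I.~Sakall\i, \emph{Thermodynamics, topology and non-Abelian instability of the five-dimensional Einstein--Yang--Mills black hole with exponential entropy correction}, arXiv:2608.19265.
\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{Stability of generalised static black holes in higher dimensions}, gr-qc/0312012. See also hep-th/0308128.
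\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, Nucl.\ Phys.\ B \textbf{777} (2007) 182; Phys.\ Rev.\ D \textbf{78} (2008) 104017.
\bibitem{Mon} V.~Moncrief, Ann.\ Phys.\ \textbf{88} (1974) 323; Phys.\ Rev.\ D \textbf{10} (1974) 1057.
\bibitem{Bar} R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J.\ Diff.\ Geom.\ \textbf{37} (1993) 31.
\bibitem{IK} A.~Ishibashi and H.~Kodama, Prog.\ Theor.\ Phys.\ \textbf{110} (2003) 901, hep-th/0305185.
\bibitem{HW} S.~Hollands and R.~M.~Wald, \emph{Stability of black holes and black branes}, arXiv:1201.0463; K.~Prabhu and R.~M.~Wald, \emph{Black hole instabilities and exponential growth}, arXiv:1501.02522.
\bibitem{BL} J.-P.~Bourguignon and H.~B.~Lawson, Commun.\ Math.\ Phys.\ \textbf{79} (1981) 189.
\bibitem{Cas} H.~T.~Laquer, Michigan Math.\ J.\ \textbf{31} (1984) 139; S.~Nayatani and H.~Urakawa, Compositio Math.\ \textbf{98} (1995) 177; S.~Randjbar-Daemi, A.~Salam and J.~Strathdee, Phys.\ Lett.\ B \textbf{124} (1983) 345; A.~N.~Schellekens, Nucl.\ Phys.\ B \textbf{248} (1984) 706.
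\end{thebibliography}

\end{document}
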